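# Chern numbers in a single flop class

Claude

*Autonomous unpublished manuscript*

A flop can change the Chern numbers of a smooth projective variety of dimension at least 5. Totaro found the linear combinations of Chern numbers which never change: they are the coefficients of the complex elliptic genus [18]. His theorem concerns the group generated by all flops of all varieties. It does not say how far the Chern numbers can move when we start from one variety and flop it repeatedly, or even whether they can take infinitely many values.

We show that they can move as far as his theorem allows. In each dimension there is one connected variety whose iterated flops realize every element of the flop ideal, with integer coefficients. As a result, a Chern number which is merely bounded under sequences of flops must come from the elliptic genus.

## Contents

1. Statements
2. Classical flops
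3. Changing the order of blow-ups
4. Long sequences of flops
5. The bordism classes in a flop class
6. The bordism classes in a flop class, continued
7. Bounded Chern numbers

## 1. Statements

All varieties are complex. A *Chern number* for $n$-folds is a rational polynomial of degree $n$ in the Chern classes, or equivalently a linear function on $MU_{2n}\otimes\mathbf Q$. A *classical flop* relates the two small resolutions of a variety which has 3-fold nodes along a smooth subvariety; the definition is recalled in Section 2. The *flop class* of a smooth projective variety $X$ consists of the varieties reached from $X$ by finitely many classical flops. Every variety along the way is required to be smooth and projective.

Let $I_n\subset MU_{2n}$ be the subgroup generated by the differences $[X_1]-[X_2]$, over all classical flops of $n$-folds. Totaro's main theorem says that $I_n\otimes\mathbf Q$ is the kernel of the complex elliptic genus on $MU_{2n}\otimes\mathbf Q$. In particular, $I_n\neq0$ exactly when $n\ge5$. By definition, the bordism classes in the flop class of $X$ lie in the coset $[X]+I_n$.

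Our main result (Theorem 5.1) is that this bound is attained. *For every $n\ge5$ there is a connected smooth projective $n$-fold $X$ such that*
$$\{\,[X']-[X] : X'\text{ is in the flop class of }X\,\}=I_n .$$
Thus no sums, rational multiples or changes of representative are needed to obtain the flop ideal. For example, there is a 5-fold in whose flop class $c_2c_3$ takes every integer value, while the other six Chern monomials stay fixed.

It follows that a Chern number is a combination of the coefficients of the elliptic genus as soon as it is bounded above on this one flop class (Corollary 7.1). Totaro's theorem reaches the same conclusion from invariance under every classical flop. Since classical flops preserve derived categories, the whole coset $[X]+I_n$ is also realized by Fourier–Mukai partners of $X$ (Corollary 7.2).

Later work has extended Totaro's theorem in other directions. Wang [19] and Borisov and Libgober [5] proved that the elliptic genus is invariant under all K-equivalences. Hence, up to finite index, the flop class of our $X$ realizes everything that K-equivalence permits. Levine, Yang and Zhao proved Totaro's theorem in rational algebraic cobordism over a perfect field [12], and Bauer and Yamashita proved that topological elliptic genera are invariant under $SU$-flops [1]. These results do not address the size of an individual equivalence class, and we know of no earlier example of a K-equivalence class which meets infinitely many bordism classes. Boundedness of Chern numbers in terms of the topology of a variety was studied by Kotschick [10] and by Schreieder and Tasin [14].

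The closest earlier construction is Lesieutre's [11]. He used Coble's Cremona action on configurations of points [8] to give an infinite sequence of flops between nonisomorphic blow-ups of $\mathbf P^3$ at eight points. Those varieties are deformation equivalent, so their Chern numbers agree. We take from him the idea of producing flops by the Cremona action. We apply it to a family of rational surfaces over a compact base, where the reflections of the Weyl group become flops of the total space, as in the elementary modifications of Burns and Rapoport [6].

These reflection flops do not change the bordism class. Their purpose is to turn a class of high degree into a smooth family of $(-1)$-curves. Flopping that family over a divisor in the base then changes the Chern numbers by a large amount. In Sections 4 and 5 we arrange enough independent flops of this kind to fill a coset of a subgroup of finite index in $I_n$. In Section 6 we reach the other cosets by flops which lie over finitely many points.

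## 2. Classical flops

We write $P(A)$ for the bundle of lines in a vector bundle $A$. Let $Y$ be a projective $n$-fold with smooth singular set $Z$, such that $Y$ is analytically isomorphic near each point of $Z$ to $\{xy=zw\}\times\mathbf C^{n-3}$. Suppose that the two families of lines in the exceptional divisor of the blow-up of $Z$ can be contracted, giving smooth projective varieties $X_1$ and $X_2$. Suppose also that there are rank-2 bundles $A,B$ on $Z$ such that the exceptional set in $X_1$ is $P(A)$ with normal bundle $B\otimes O(-1)$. The exceptional set in $X_2$ is then $P(B)$ with normal bundle $A\otimes O(-1)$. We say that $X_1$ and $X_2$ are related by a *classical flop*. We allow $Z$ to be empty, so that isomorphisms are included.

Totaro asks for the product structure to exist Zariski locally. We use the usual analytic notion of a node, and the flops constructed below are classical in that sense. Both definitions give the same group $I_n$. Indeed, the topological argument of [18, §4] shows in either case that
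$$[X_1]-[X_2]=\Phi(Z;A,B),$$
where $\Phi(Z;A,B)$ is the class of $P(A\oplus B^*)$ with stable tangent bundle $A\otimes O(1)\oplus B\otimes O(-1)\oplus TZ$. Moreover, every triple $(Z,A,B)$ with $Z$ smooth projective and $A,B$ algebraic comes from a flop in the narrower sense [18, §5].

The construction $\Phi$ is an $MU_*$-linear map
$$MU_{2n-6}(BU(2)\times BU(2))\to MU_{2n}.$$
Each Chern number of $\Phi(Z;A,B)$ is the integral over $Z$ of a universal polynomial in the Chern classes of $Z$, $A$ and $B$. We use throughout that $MU_*$ is torsion-free and that its elements are determined by their Chern numbers.

THEOREM 2.1 (Totaro [18, Theorem 4.1]). *The ideal $I\otimes\mathbf Q=\bigoplus_n I_n\otimes\mathbf Q$ is the kernel of the complex elliptic genus on $MU_*\otimes\mathbf Q$. The quotient is a polynomial ring on generators of complex dimensions $1,2,3,4$.*

Most of our flops have a special form. For first Chern classes $\nu,\ell$ of algebraic line bundles on $Z$, put
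$$\phi(Z;\nu,\ell)=\Phi(Z;A,B),$$
where $A$ has Chern roots $\nu,0$ and $B$ has Chern roots $\ell-\nu,0$. The description by flops shows that $\Phi(Z;A,B)=-\Phi(Z;B,A)$, and that $\Phi(Z;A\otimes L,B)=\Phi(Z;A,B\otimes L)$ for a line bundle $L$. When $\ell=0$, we can take $B$ to be a twist of $A$. Hence
$$\phi(Z;\nu,0)=0. \tag{1}$$

Let $s_n$ be the $n$th power sum of the Chern roots. Recall that an element of $MU_{2n}\otimes\mathbf Q$ is a polynomial generator if and only if $s_n$ is nonzero on it. The formula for $s_n\Phi$ in [18, §5] specializes to
$$s_n\phi(Z;\nu,\ell)=\int_Z\sum_{i+j=n-3}\left[\binom{n-1}{i}+(-1)^i-\binom{n-1}{j}-(-1)^j\right]\nu^i(\ell-\nu)^j. \tag{2}$$

Fix a smooth plane cubic $E$, with a flex $o$ as origin. For a smooth projective $(n-4)$-fold $F$ with a line bundle $L$, define
$$\Psi(F,L)=\phi(F\times E;[F\times o],c_1L)\in I_n .$$

LEMMA 2.2. *The elements $\Psi(F,L)$ span $I_n\otimes\mathbf Q$.*

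*Proof.* Let $\psi_n=\Psi(\mathbf P^{n-4},O(1))$. Taking the coefficient of $\nu\ell^{n-4}$ in (2) gives
$$s_n\psi_n=2\binom{n-1}{3}-(n-4)-(-1)^n(n-2).$$
This is at least $2\binom{n-1}{3}-2(n-3)$, which is positive for $n\ge5$. So the quotient of $MU_*\otimes\mathbf Q$ by $(\psi_5,\psi_6,\dots)$ is a polynomial ring on generators of dimensions $1,2,3,4$. This ideal is contained in $I\otimes\mathbf Q$, so the two are equal by Theorem 2.1. Finally, $[V]\,\psi_j=\Psi(V\times\mathbf P^{j-4},O(1))$ for any smooth projective $V$. □

## 3. Changing the order of blow-ups

Let $M$ be a smooth projective $n$-fold, $\mathcal E\subset M$ a smooth divisor, and $V$ a smooth divisor in $\mathcal E$. When we blow up $V$, the strict transform of $\mathcal E$ is isomorphic to $\mathcal E$, and its normal bundle is twisted by $O(-V)$. We keep the name $\mathcal E$ for it. Any list $V_1,\dots,V_s$ of smooth divisors in $\mathcal E$ therefore defines an iterated blow-up
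$$M(V_1,\dots,V_s)\supset\mathcal E,$$
with $V_1$ blown up first. It is classical that changing the order gives a flop. We need its bordism class.

LEMMA 3.1. *Suppose that $V_i$ and $V_{i+1}$ meet transversely in $\mathcal E$, with intersection $Z$. Then exchanging them is a classical flop, which is an isomorphism near $\mathcal E$ and the identity on $\mathcal E$. If $V_i$ has trivial normal bundle in $\mathcal E$, then*
$$[M(\dots,V_i,V_{i+1},\dots)]-[M(\dots,V_{i+1},V_i,\dots)]=\phi(Z;\nu,\ell),$$
*where $\nu=c_1(N_{\mathcal E/M})-\sum_{k<i}[V_k]$ and $\ell=[V_{i+1}]$, restricted to $Z$.*

*Proof.* We can assume that the list is $V_1,V_2$. The earlier blow-ups can be absorbed into $M$, and the later ones take place where the flop is an isomorphism.

Near a point of $Z$, choose coordinates with $\mathcal E=\{u=0\}$ and $V_k=\{u=y_k=0\}$. Let $Y$ be the blow-up of $M$ along $V_1\cup V_2$, whose ideal is $(u,y_1y_2)$. One chart of $Y$ is the family of nodes $uw=y_1y_2$. The other chart is smooth and contains the strict transform of $\mathcal E$. The two small resolutions of $Y$ are the blow-ups of the ideals of $V_1$ and $V_2$.

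On $M(V_1)$, the ideal $(u,y_1y_2)$ becomes the product of the ideal of the exceptional divisor and the ideal of the new $V_2$. So the first resolution is $M(V_1,V_2)$, and likewise the second is $M(V_2,V_1)$.

The exceptional set of $M(V_1,V_2)\to Y$ is the strict transform of $P(A)\subset M(V_1)$, where $A=N_{V_1/M}|_Z$. Under our assumption on $V_1$, the Chern roots of $A$ are $0$ and $\nu$. The normal bundle of $P(A)$ in $M(V_1)$ has the subbundle $N_{Z/V_1}$, of class $\ell$, with quotient $O(-1)$.

The center $V_2$ meets the exceptional divisor of $M(V_1)$ transversely along the section $\Sigma\subset P(A)$ on which $O(-1)\to N_{\mathcal E/M}$ vanishes. Thus $[\Sigma]=\nu+c_1O(1)$. The second blow-up twists the subbundle by $O(-\Sigma)$ and leaves the quotient alone. The normal bundle becomes $B\otimes O(-1)$, where $B$ has Chern roots $\ell-\nu$ and $0$. □

Now let $T$ be a connected smooth projective $(n-2)$-fold, and put $\mathcal E=E\times T$. For a morphism $p:T\to E$, the graph $\Gamma(p)\subset\mathcal E$ has trivial normal bundle. Two graphs $\Gamma(p)$ and $\Gamma(q)$ are transverse when $o$ is a regular value of $p-q$. In that case, exchanging them does not change the bordism class, by (1).

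A *family of planes* will mean a smooth projective morphism $P\to T$ with fibers $\mathbf P^2$, together with an embedding of $\mathcal E$ as a family of cubics. It determines a morphism $p_0:T\to E$, namely the sum of the three points in which a line meets the cubic. The next lemma is the usual Cremona action on points of a cubic (see [8], [13]), carried out in a family where the points may collide or become collinear.

LEMMA 3.2. *Let $P$ be a family of planes and $p_1,p_2,p_3:T\to E$ morphisms. Suppose that $o$ is a regular value of $d=p_0-p_1-p_2-p_3$, and put $p_i'=p_i+d$ for $0\le i\le3$. Then there is a family of planes $P'$, with associated morphism $p_0'$, such that*
$$P(\Gamma(p_1),\Gamma(p_2),\Gamma(p_3),V_4,\dots)\quad\text{and}\quad P'(\Gamma(p_1'),\Gamma(p_2'),\Gamma(p_3'),V_4,\dots)$$
*are related by a classical flop, for any further divisors $V_4,\dots$. The flop is an isomorphism near $\mathcal E$, is the identity on $\mathcal E$, and does not change the bordism class.*

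*Proof.* On a fiber, write $e_0$ for the class of a line and $e_i$ for the exceptional class over $p_i$. We use that a $(-1)$-curve which varies smoothly in a smooth projective family of surfaces can be contracted in the family. Each curve contracted below meets the anticanonical curve $E$ transversely in one point. So each contraction is inverse to the blow-up of a graph in $\mathcal E$.

On every fiber of $P(\Gamma(p_1),\Gamma(p_2))$, the line through the subscheme $p_1+p_2$ of $E$ gives a $(-1)$-curve of class $e_0-e_1-e_2$. It meets $E$ at $p_3'$. Contracting it gives a family $Q$ with
$$P(\Gamma(p_1),\Gamma(p_2))=Q(\Gamma(p_3')).$$
The fibers of $Q$ are ruled by the class $e_0-e_1$. They are $\mathbf F_0$ where $p_1\ne p_2$ and $\mathbf F_2$ where $p_1=p_2$. In the second case $E$ is disjoint from the negative section, because their intersection number is zero.

On $Q(\Gamma(p_3))$, contract the strict transform of the ruling through $p_3$, of class $e_0-e_1-e_3$. Since $p_3$ does not lie on the negative section of any $\mathbf F_2$, every fiber of the result is $\mathbf F_1$. Contract its negative section, of class $e_0-e_2-e_3$. We obtain a family of planes $P'$ whose lines have class $2e_0-e_1-e_2-e_3$. Restricting these classes to $E$ shows that $P'$ has associated morphism $p_0'$ and that
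$$Q(\Gamma(p_3))=P'(\Gamma(p_1'),\Gamma(p_2')).$$

The two varieties in the lemma are therefore $Q(\Gamma(p_3'),\Gamma(p_3),\dots)$ and $Q(\Gamma(p_3),\Gamma(p_3'),\dots)$. Since $p_3'-p_3=d$, Lemma 3.1 and (1) apply. □

## 4. Long sequences of flops

Let $\Lambda$ be the lattice with orthogonal basis $e_0,\dots,e_r$, where $e_0^2=1$ and $e_i^2=-1$ for $i>0$. A *frame* of length $s$ is a sequence $(f_0,\dots,f_s)$ in $\Lambda$ with the same intersection numbers as $(e_0,\dots,e_s)$. Its Weyl group is generated by the reflections
$$\sigma_\alpha(\gamma)=\gamma+(\gamma\cdot\alpha)\alpha$$
in the simple roots $f_0-f_1-f_2-f_3$ and $f_i-f_{i+1}$, $1\le i<s$.

LEMMA 4.1. *Let $(f_0,\dots,f_9)$ be a frame, and $\lambda$ a linear function with $\lambda(f_1)=1$, $\lambda(f_2)=-1$, and $\lambda(f_i)=0$ for the other $i$. For each $\mu\in\mathbf Z$, some element $w$ of the Weyl group of the frame has $\lambda(wf_3)=\mu$.*

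*Proof.* Put $\delta=3f_0-f_1-\dots-f_9$, $\alpha=f_1-f_3$ and $\beta=\delta-\alpha$. Reflecting $\beta$ in $f_0-f_1-f_2-f_4$ and then in $f_0-f_1-f_5-f_6$ gives $f_0-f_7-f_8-f_9$. So $\sigma_\beta$ belongs to the Weyl group. The element $\sigma_\alpha\sigma_\beta$ fixes $\delta$, and it sends $\gamma$ to $\gamma+(\gamma\cdot\delta)\alpha$ modulo $\delta$. Since $f_3\cdot\delta=1$, $\lambda(\alpha)=1$ and $\lambda(\delta)=0$, we can take $w=(\sigma_\alpha\sigma_\beta)^\mu$. □

Let $m\ge2$. Suppose given connected smooth divisors $D_1,\dots,D_m$ in $T$ and morphisms $x_1,\dots,x_m:T\to E$ such that
$$x_i\text{ is constant on }D_j\text{ whenever }i<j. \tag{3}$$
Put $\xi_j=x_j^*[o]\in H^2(T)$, so that $\xi_j^2=0$. On $D_j$, put
$$\ell_j=[D_j],\qquad \nu_j=-2\sum_{k=1}^m\xi_k-\sum_{k>j}[D_k].$$
Define
$$u_j=\phi(D_j;\nu_j+\xi_j,\ell_j)-\phi(D_j;\nu_j,\ell_j)\in I_n .$$
Because $\xi_j^2=0$, every integer $a$ satisfies
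$$\phi(D_j;\nu_j+a\xi_j,\ell_j)=\phi(D_j;\nu_j,\ell_j)+a\,u_j. \tag{4}$$

PROPOSITION 4.2. *There are a connected smooth projective $n$-fold $X^0\supset\mathcal E$ and an element $c\in I_n$ with the following property. For every $(\mu_1,\dots,\mu_m)\in\mathbf Z^m$, a finite sequence of classical flops, each an isomorphism near $\mathcal E$, leads from $X^0$ to a variety of class*
$$[X^0]+c+\sum_{j=1}^m(2m-j-1)\,\mu_j^2\,u_j .$$

*Proof.* Let $r=2m+7$. Define $\lambda_k:\Lambda\to\mathbf Z$ to be $1$ on $e_{2k-1}$, $-1$ on $e_{2k}$, and $0$ on the other basis vectors. For points $a_1,\dots,a_r\in E$, define a homomorphism $\theta:\Lambda\to\operatorname{Mor}(T,E)$ by
$$\theta(e_0)=o,\qquad \theta(e_i)=a_i+\sum_k\lambda_k(e_i)\,x_k\quad(i>0).$$
A morphism $T\to E$ has finitely many critical values. So for each $\alpha\notin\mathbf Ze_0$, the tuples $(a_i)$ for which $o$ is a critical value of $\theta(\alpha)$ form a proper closed subset of $E^r$. Choose $(a_i)$ outside these countably many subsets. Then $o$ is a regular value of $\theta(\alpha)$ whenever $\alpha^2=-2$.

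Let $W_j=E\times D_j$, and define
$$X^0=(\mathbf P^2\times T)\big(\Gamma(\theta e_1),\dots,\Gamma(\theta e_r),W_m,\dots,W_1\big).$$

Consider any variety of the form $P(\Gamma(\theta f_1),\dots,\Gamma(\theta f_s),\dots)$, where $(f_0,\dots,f_s)$ is a frame and the family of planes $P$ has associated morphism $\theta f_0$. By Lemmas 3.1 and 3.2, reflecting the frame in any of its simple roots is realized by a classical flop. Repeating this, we can replace the frame by its image under any element of its Weyl group. These flops leave the rest of the list and the bordism class unchanged.

We proceed in $m$ stages. At the start of stage $j$ the following will hold.

(a) The list begins with the graphs of a frame of length $s=r-j+1$, followed by $W_m,\dots,W_j$.

(b) For each $k\ge j$, the function $\lambda_k$ takes the values $1$ and $-1$ on a pair of the vectors $f_1,\dots,f_s$, and vanishes on the rest of the frame. These pairs are disjoint.

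Both statements hold for $j=1$. At stage $j$, at least seven of $f_1,\dots,f_s$ belong to none of the pairs. Permute the frame so that the pair for $\lambda_j$ is $f_1,f_2$, and seven unpaired vectors are $f_3,\dots,f_9$. Apply Lemma 4.1 with $\lambda=\lambda_j$ and $\mu=\mu_j$, and then move the new third vector to the last place in the frame.

For $k>j$, the function $\lambda_k$ vanishes on the span of $f_0,\dots,f_9$. So the last graph of the frame is now $\Gamma(q_j)$, where
$$q_j=\mu_jx_j+(\text{an integer combination of }x_1,\dots,x_{j-1})+\text{constant}.$$
By (3), $q_j$ is constant on $D_i$ for $i>j$, and $q_j^*[o]=\mu_j^2\xi_j$ on $D_j$.

Next, exchange $\Gamma(q_j)$ successively with $W_m,\dots,W_j$. A graph is transverse to each $W_i$, so these are classical flops. Drop the last vector from the frame. Then (a) and (b) hold for $j+1$.

It remains to compute the effect of these last exchanges. Let $N_j$ be the normal bundle of $\mathcal E$ after blowing up only the graphs of the frame at stage $j$. It is unchanged by the Weyl group, since the corresponding flops are isomorphisms near $\mathcal E$. Therefore
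$$c_1N_{j+1}=c_1N_j+[\Gamma(q_j)].$$
Put $\eta=[o\times T]$. The normal bundle of $\mathcal E$ in $\mathbf P^2\times T$ has class $9\eta$. The parallelogram law on $E\times E$ gives $[\Gamma(x_k)]+[\Gamma(-x_k)]=2\eta+2\xi_k$, and translation does not change the class of a graph. Hence
$$c_1N_1=(2-2m)\eta-2\sum_k\xi_k .$$

When $\Gamma(q_j)$ is exchanged with $W_i$, for $i\ge j$, their intersection is a copy of $D_i$. In Lemma 3.1 we have $\ell=\ell_i$, and $\nu$ is the restriction of
$$c_1N_1+\sum_{k\le j}[\Gamma(q_k)]-\sum_{k>i}[W_k].$$
The class $[\Gamma(q_j)]$ restricts to zero. For $k<j$, the map $q_k$ is constant on $D_i$, so $[\Gamma(q_k)]$ restricts to $q_j^*[o]$, as does $\eta$. Thus
$$\nu=\nu_i-(2m-j-1)\,q_j^*[o].$$

For $i>j$, the exchange adds $-\phi(D_i;\nu_i,\ell_i)$ to the bordism class. For $i=j$, by (4), it adds
$$-\phi(D_j;\nu_j,\ell_j)+(2m-j-1)\mu_j^2u_j .$$
The proposition follows, with $c=-\sum_i i\,\phi(D_i;\nu_i,\ell_i)$. □

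We will need the elements $u_j$ in two situations.

LEMMA 4.3. (1) *Suppose that $D_j$ is disjoint from the other $D_k$, that $x_k$ is constant on $D_j$ for $k\ne j$, and that $x_j$ is not. If $F$ is a general fiber of $x_j:D_j\to E$, then $u_j=\Psi(F,N_{D_j/T}|_F)$.*

(2) *If $n=5$, then in all cases $s_5(u_j)=10\int_T\xi_j[D_j]^2$.*

*Proof.* Write a given Chern number of $\phi(Z;\nu,\ell)$ as $\int_ZR(c(Z),\nu,\ell)$, and let $R'$ be the coefficient of $\nu^1$ in $R$. In case (1) we have $\nu_j=-2\xi_j$. So that Chern number of $u_j$ is
$$\int_{D_j}\xi_j\,R'(c(D_j),\ell_j)=\int_FR'(c(F),\ell_j).$$
The same expression computes it on $\Psi(F,N_{D_j/T}|_F)$. For (2), formula (2) of Section 2 reads $s_5\phi=\int_Z(10\nu\ell-5\ell^2)$. □

## 5. The bordism classes in a flop class

We can now prove the main result.

THEOREM 5.1. *For every $n\ge5$ there is a connected smooth projective $n$-fold $X$ with the following property. An element of $MU_{2n}$ is the class of a variety obtained from $X$ by a finite sequence of classical flops if and only if it belongs to $[X]+I_n$.*

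The condition is clearly necessary. In this section we prove sufficiency up to finite index.

The coefficients in Proposition 4.2 are nonnegative. So we need the $u_j$ to generate $I_n\otimes\mathbf R$ as a convex cone, which is more than Lemma 2.2 provides. Call a pair $(F,L)$ *admissible* if $F$ is a connected smooth projective $(n-4)$-fold and $L=H^{-1}(-tG)$, where $H$ is very ample, $G\subset F$ is a smooth divisor, and $t\ge0$ is an integer.

LEMMA 5.2. *For $n\ge6$, there are finitely many admissible pairs whose classes $\Psi(F,L)$ generate $I_n\otimes\mathbf R$ as a convex cone.*

*Proof.* It suffices to show that the cone generated by all admissible pairs is the whole space. Otherwise some nonzero linear function $\chi$ on $I_n\otimes\mathbf R$ is nonnegative on it. Put $k=n-4\ge2$. For all pairs $(F,L)$ we can write
$$\chi\Psi(F,L)=\sum_{i=1}^k\int_Fc_1(L)^i\,R_i(c(F)),$$
where $R_i$ is a real polynomial of degree $k-i$ in the Chern classes. There is no term with $i=0$, by (1). By Lemma 2.2, some $R_i$ is nonzero. Let $i$ be the largest such index.

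Let $G$ be any connected smooth projective $(k-1)$-fold with a line bundle $N$, and put $y=c_1N$. Embed $G$ in $F=P(O\oplus N)$ as a section with normal bundle $N$, and choose $H$ very ample on $F$. Then $\chi\Psi(F,H^{-1}(-tG))$ is a polynomial in $t$ of degree at most $i$, nonnegative for all integers $t\ge0$. Its coefficient of $t^i$ is therefore nonnegative:
$$\chi'(G,N):=(-1)^i\int_Gy^{i-1}R_i(c(TG\oplus N))\ge0 .$$
By additivity, this also holds for disconnected $G$.

The group $MU_{2k-2}(BU(1))$ is generated by the elements $v\cdot(\mathbf P^j,O(1))$ with $v\in MU_{2(k-1-j)}$. By a theorem of Milnor, every element of $MU_*$ of positive dimension is the class of a smooth projective variety, possibly disconnected [17, Ch. VII]. Applying this to $v$ and $-v$, we see that $\chi'$ vanishes on the generators with $j<k-1$.

So $\chi'$ is a multiple of $\int_Gy^{k-1}$. That number takes both signs on line bundles over $(\mathbf P^1)^{k-1}$, and hence $\chi'=0$. The characteristic numbers of pairs $(G,N)$ are linearly independent, so $y^{i-1}R_i(c(TG)(1+y))$ is the zero polynomial. Its coefficient of $y^{i-1}$ is $R_i$, a contradiction. □

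Next we place any finite collection of admissible pairs in one connected base.

LEMMA 5.3. *Let $n\ge5$, and let $(F_1,L_1),\dots,(F_m,L_m)$ be admissible. There is a connected smooth projective $(n-2)$-fold $T$, with disjoint connected smooth divisors $D_j$ and morphisms $x_j:T\to E$, such that:*

(1) *$x_i$ is constant on $D_j$ exactly when $i\neq j$;*

(2) *a general fiber of $x_j:D_j\to E$ consists of $b_j\ge1$ copies of $F_j$, on each of which $N_{D_j/T}$ restricts to $L_j$.*

*Proof.* Write $L_j=H_j^{-1}(-t_jG_j)$. Let $Y_j$ be the normalized projective cone over $(F_j,H_j)$, with vertex $v_j$. Its standard resolution contains $F_j$ with normal bundle $H_j^{-1}$. Blow up $G_j\subset F_j$ a total of $t_j$ times, each time inside the strict transform of $F_j$. We obtain a resolution $\tilde Y_j\to Y_j$, an isomorphism away from $v_j$, which contains $F_j$ over $v_j$ with normal bundle $L_j$.

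We first put all these cone points on one variety. Choose finite surjections $Y_j\to\mathbf P^{n-3}$, and compose them with general projective transformations. The images of the $v_j$ are then distinct, and $Y_i\to\mathbf P^{n-3}$ is étale over the image of $v_j$ for $i\ne j$.

Let $Y$ be an irreducible component of the fiber product of the $Y_j$ which surjects onto $\mathbf P^{n-3}$. It surjects onto each $Y_j$, so we can pick $y_j\in Y$ over $v_j$. The fiber product is étale over $Y_j$ at $y_j$. In particular it is normal there, and so it coincides with $Y$ near $y_j$.

Choose an affine open set $U\subset Y$ containing all the $y_j$, and functions $g_i$ on $U$ with $g_i(y_j)=\delta_{ij}$. Let $\pi:E\to\mathbf P^1$ be a double cover unramified over $0$. The scheme
$$\{(y,t,z_1,\dots,z_m)\in U\times\mathbf A^1\times E^m:\ \pi(z_i)=t\,g_i(y)\text{ for all }i\}$$
is finite and flat over $U\times\mathbf A^1$, and étale over $(y_j,t)$ for general $t$. Let $T_0$ be an irreducible component of it, and let $C_j\subset T_0$ be an irreducible curve mapping onto $y_j\times\mathbf A^1$. Put $x_i=z_i$. Then $x_i$ is constant on $C_j$ exactly when $i\ne j$. As before, $T_0\to Y_j\times\mathbf A^1$ is étale at a general point of $C_j$.

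Shrink $T_0$ to an open set which still meets every $C_j$, is smooth away from these curves, and is étale over $Y_j\times\mathbf A^1$ along what remains of $C_j$. Modify it along each $C_j$ by pulling back $\tilde Y_j\to Y_j$. The result is a smooth quasiprojective variety containing divisors $F_j\times C_j$, whose normal bundles restrict to $L_j$ on the copies of $F_j$.

By resolution of singularities, it has a smooth projective compactification $T$ on which the $x_i$ and the map to $Y$ are morphisms, and in which the closures $D_j$ of these divisors are smooth. The $D_j$ are disjoint because they lie over distinct points of $Y$. Since $F_j$ is complete, a general fiber of $x_j$ on $D_j$ lies in $F_j\times C_j$. This gives (1) and (2). □

PROPOSITION 5.4. *For $n\ge5$, there are a connected smooth projective $n$-fold $X^0$, a divisor $\mathcal E\subset X^0$, an element $c\in I_n$, and a subgroup $I'\subset I_n$ of finite index, such that every element of $[X^0]+c+I'$ is reached from $X^0$ by classical flops which are isomorphisms near $\mathcal E$.*

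*Proof.* We use the following fact. A positive definite integral quadratic form in seven variables represents all nonnegative multiples of some integer $d>0$. Indeed, a positive definite rational form in at least four variables represents $1$ over $\mathbf Q$, by the Hasse–Minkowski theorem [15, Ch. IV]. Applying this four times gives four orthonormal rational vectors. Now clear denominators and use Lagrange's four-square theorem.

Suppose that $n\ge6$. Let $\Psi_1,\dots,\Psi_s$ be the classes of the pairs in Lemma 5.2. Apply Lemma 5.3 to the list in which each of these pairs occurs seven times. By Lemma 4.3(1), the sum in Proposition 4.2 has the form
$$Q_1\Psi_1+\dots+Q_s\Psi_s,$$
where the $Q_a$ are positive definite integral forms in disjoint sets of seven variables. So for some $d>0$, its values include the monoid $I'$ generated by $d\Psi_1,\dots,d\Psi_s$.

These vectors generate $I_n\otimes\mathbf R$ as a cone. They therefore satisfy a linear relation whose coefficients are all positive integers. Hence $I'$ is a group, and it has finite index in $I_n$.

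Suppose that $n=5$. Then $I_5$ has rank 1, and $s_5$ is injective on it. Apply Lemma 5.3 to eight copies of $(\mathbf P^1,O(-1))$, and then replace $D_1$ by a smooth very ample divisor. Condition (3) still holds, since it does not involve $D_1$.

By Lemma 4.3(2), $s_5(u_1)>0$, while $s_5(u_j)=-10b_j<0$ for $j\ge2$. So $s_5$ of the sum in Proposition 4.2 is
$$a\mu_1^2-Q(\mu_2,\dots,\mu_8),$$
with $a>0$ and $Q$ positive definite. Choose $d$ for $Q$ as above. Taking $\mu_1$ to be a large multiple of $d$, we obtain every element of $d\mathbf Z$. This gives $I'$ in this case. □

## 6. The bordism classes in a flop class, continued

We now remove the finite index. Modifications over a point were used to adjust bordism classes by Solomadin and Ustinovskiy [16], among others. We need modifications over a point which can afterwards be flopped.

Call $(Z,A,B)$ a *negative toric triple* if $Z$ is a smooth projective toric $(n-3)$-fold, $A=L_1\oplus L_2$ and $B=L_3\oplus L_4$, with every $L_i^{-1}$ ample.

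LEMMA 6.1. *The classes $\Phi(Z;A,B)$ of negative toric triples generate $I_n$.*

*Proof.* The $MU_*$-module $MU_*(BU(2)\times BU(2))$ is generated by products of four projective spaces, with $A$ and $B$ sums of the hyperplane bundles. The ring $MU_*$ is generated by smooth projective toric varieties [16]. So $I_n$ is generated by the classes of triples in which $Z$ is toric and $A,B$ are sums of line bundles.

For such a triple and an ample $H$, the class $\Phi(Z;A\otimes H^{-t},B\otimes H^{-t})$ is a polynomial function of $t$. Its finite differences of high order vanish. Hence its value at $0$ is an integer combination of its values at large $t$, and these come from negative toric triples. □

LEMMA 6.2. *Let $(Z,A,B)$ be a negative toric triple, and $z$ a point of a smooth projective $n$-fold $M$. There are birational morphisms $M_1\to M$ and $M_2\to M$, isomorphisms away from $z$, such that $M_1$ and $M_2$ are related by a classical flop over $M$ with data $(Z,A,B)$.*

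*Proof.* Let $U_0$ be the set of tensors of rank at most 1 in the total space of $A\otimes B$. It is a toric $n$-fold with nodes along the zero section $Z$, and it is smooth elsewhere. Its two small resolutions are the total spaces of $B\otimes O(-1)$ over $P(A)$ and of $A\otimes O(-1)$ over $P(B)$. They are obtained by blowing up the Weil divisors $L_1\otimes B$ and $A\otimes L_3$.

Since the $L_i^{-1}$ are ample, $U_0\to\operatorname{Spec}O(U_0)$ is projective and birational. So $U_0$ is the toric variety of a polyhedron $\Pi$ which has vertices and whose recession cone has full dimension [7, Ch. 7]. Choose a basis of the character lattice in the interior of that cone, and use it to give coordinates.

Let $\Pi'$ be the part of $\Pi$ on which all coordinates are at least $-C$. Here $C$ is an integer so large that these inequalities are strict at every vertex of $\Pi$. The recession cone of $\Pi'$ is the positive orthant. So its toric variety $U$ is projective and birational over $\mathbf A^n$.

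The vertices of $\Pi$ remain vertices of $\Pi'$, with the same normal cones. Hence $U_0$ is open in $U$. Each ray of the fan of $U$ is either a coordinate ray or a ray of the fan of $U_0$, and the latter lie in the interior of the orthant. Thus no proper face of the orthant is subdivided, and $U\to\mathbf A^n$ is an isomorphism away from the origin.

The compact set $Z$ is a connected component of the singular locus of $U$. Resolve the other singularities, without changing $U_0$ or the smooth locus. Then blow up the closure of either of the two Weil divisors above. This gives a flop diagram whose three varieties are projective over $\mathbf A^n$ and isomorphic to it away from the origin.

Each of the three is the blow-up of an ideal cosupported at the origin [9, II, Exercise 7.11(c)]. Local coordinates at $z$ turn these into ideal sheaves on $M$ cosupported at $z$. Their blow-ups give the required flop. □

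*End of the proof of Theorem* 5.1. Take $X^0$, $\mathcal E$, $c$ and $I'$ from Proposition 5.4, and let $N$ be the index of $I'$ in $I_n$. By Lemma 6.1, we can choose finitely many negative toric triples whose classes generate $I_n$. List each of them $N$ times, and assign distinct points of $\mathcal E$ to the members of the list. Let $X$ be obtained from $X^0$ by making the modification $M_1\to M$ of Lemma 6.2 at each of these points. It is smooth, projective and connected.

The flops of Proposition 5.4 are isomorphisms near $\mathcal E$. They therefore lift to classical flops starting from $X$, with the same effect on bordism classes. So we can reach every element of $[X]+c+I'$.

After doing so, we can flop over any subset of the chosen points. The changes in the bordism class obtained in this way do not depend on the preceding flops, and they represent every element of $I_n/I'$. Hence every element of $[X]+I_n$ is reached. ∎

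*Remarks.* (1) The variety $X$ is birational to $\mathbf P^2\times T$. Some restriction on its geometry is unavoidable. If $K_X$ is nef and big, then the flop class of $X$ consists of minimal models of a variety of general type, and there are only finitely many of those [3].

(2) We do not prescribe the class $[X]$. If connectedness is dropped, any class can be prescribed, by adding components and using Milnor's theorem.

## 7. Bounded Chern numbers

Recall that two smooth projective varieties are K-equivalent if some smooth projective variety maps birationally to both, so that their canonical divisors have the same pullback. A classical flop is a K-equivalence.

COROLLARY 7.1. *Let $n\ge5$, and let $X$ be as in Theorem 5.1. The following conditions on a Chern number $\alpha$ for $n$-folds are equivalent.*

(1) *$\alpha$ is a linear combination of the coefficients of the complex elliptic genus.*

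(2) *$\alpha$ is constant on every K-equivalence class.*

(3) *$\alpha$ is bounded on every flop class.*

(4) *$\alpha$ is bounded above on the flop class of $X$.*

*Proof.* That (1) implies (2) is the theorem of Wang [19] and Borisov–Libgober [5]. Clearly (2) implies (3), and (3) implies (4). If (4) holds, then $\alpha$ is bounded above on the group $I_n$, by Theorem 5.1. So it vanishes on $I_n$, and Theorem 2.1 gives (1). □

COROLLARY 7.2. *Let $n\ge5$, and let $X$ be as in Theorem 5.1. Every element of $[X]+I_n$ is the class of a smooth projective variety whose bounded derived category of coherent sheaves is equivalent to that of $X$. In particular, a Chern number which can be bounded in terms of the derived category is a linear combination of the coefficients of the elliptic genus.*

*Proof.* Smooth projective varieties related by a classical flop have equivalent derived categories. This is the theorem of Bondal and Orlov [4, Theorem 3.6]; see [2] for flops over a base $Z$. Now apply Theorem 5.1 and Corollary 7.1. □

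We end with the case $n=5$. The six Chern monomials other than $c_2c_3$ are invariant under flops [18, §1]. The coefficient of $c_2c_3$ in $s_5$ is $-5$, and by (2) the class $\phi(\mathbf P^2;h,h)$ has $s_5=5$, where $h$ is the class of a line. So $c_2c_3$ maps $I_5$ isomorphically onto $\mathbf Z$. By Theorem 5.1, every integer occurs as $c_2c_3$ of a 5-fold in the flop class of $X$.
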